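\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of a linear bound on the size-Ramsey number of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The size-Ramsey number $\hat R(G_1,\ldots,G_t)$ is the least number of edges in a graph each of whose edge colorings with colors $1,\ldots,t$ has, for some $i$, a copy of $G_i$ in color $i$.

Javadi, Khoeini, Omidi and Pokrovskiy gave an explicit bound on $\hat R(C_{n_1},\ldots,C_{n_t})$ which is linear in $n=\max_i n_i$. It allows cycles of both parities, and lengths down to about $2\log_2 n$.

We give a short, self-contained proof of their theorem. Two breadth-first searches per color reduce the problem from cycles to paths, with no distinction between even and odd lengths. The proof gives $\hat R(C_{n_1},\ldots,C_{n_t})\le(\ln b+1)b^2n$ with $b=4\times38^t$, whereas the original constant is doubly exponential in the number of odd cycles.

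\medskip
\noindent{\small Keywords: Size-Ramsey number, Cycles, Breadth-first search, Random graphs.}\\
{\small AMS subject classification: 05C55, 05D10}
\end{abstract}

\section{Introduction}

Write $H\longrightarrow(G_1,\ldots,G_t)$ if every coloring of the edges of the graph $H$ with colors $1,\ldots,t$ has, for some $i$, a copy of $G_i$ in color $i$. The least number of vertices of such an $H$ is the \emph{Ramsey number} $R(G_1,\ldots,G_t)$. The least number of edges is the \emph{size-Ramsey number} $\hat R(G_1,\ldots,G_t)$, introduced by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS1}.

Let $P_n$ and $C_n$ be the path and the cycle on $n$ vertices. Beck~\cite{Beck} proved that the size-Ramsey number of $P_n$ is linear in $n$. This now has a very short proof by depth-first search; see Dudek and Pra\l{}at~\cite{DP1,DP2}.

Cycles are harder, since a path has to be closed at exactly the right length. Haxell, Kohayakawa and \L{}uczak~\cite{HKL} obtained a linear bound from the regularity lemma. The first explicit bound was the following theorem of Javadi, Khoeini, Omidi and Pokrovskiy.

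\begin{theorem}[{\cite[Theorem 1.1]{JKOP}}]\label{main}
Suppose that $t_e$ of the sufficiently large integers $n_1,\ldots,n_t$ are even and $t_o$ are odd. Put $n=\max_i n_i$ and $c=82\times35^{2^{t_o}-2}\times81^{t_e}$. If $n_i\ge2\lceil\log(nc)\rceil+2$ for every $i$, then
\[
\hat R(C_{n_1},\ldots,C_{n_t})\le(\ln c+1)\,c^2\,n.
\]
\end{theorem}

Their proof bounds $R(C_{n_1},\ldots,C_{n_t},K_{n,n})$ and then takes a random graph. The first step extracts expanders, embeds trees in them by the Friedman--Pippenger theorem~\cite{FP}, and uses separate recursions for even and odd cycles.

Later work improved the dependence on $t$. For $t$ copies of a long cycle $C_n$, Javadi and Miralaei~\cite{JM} obtained a constant polynomial in $t$ when $n$ is even, and placed the constant between $\Omega(2^t)$ and $2^{O(t^2)}$ when $n$ is odd. Brada\v{c}, Dragani\'c and Sudakov~\cite{BDS} reached $e^{O(t)}n$ for odd $n$, by placing gadgets in a random hypergraph of large girth and finding a cycle in an auxiliary expander. For even $n$, Wang and Wang~\cite{WW} recently determined the order $\Theta(t^2\log t)n$. They combine a breadth-first search tree with expansion in a bipartite host graph, a long cycle, and a lemma on path lengths that rests on cycles with a chord.

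Here we prove Theorem~\ref{main} from first principles, in a stronger form (Theorem~\ref{strong}). The main point is Lemma~\ref{reduction}: if $\ell$ is at least logarithmic in the order of a $C_\ell$-free graph, then a nineteenth of its vertices induce a $P_\ell$-free graph. Both properties pass to subgraphs, so we can apply this to each color in turn, and what remains is the usual argument for paths. No expander, tree-embedding theorem, concentration inequality or parity distinction is needed.

The tools are not new. Keevash, Long and Skokan~\cite[proof of Lemma 3.2]{KLS} closed a cycle of prescribed length through two nested search trees in their work on $R(C_\ell,K_n)$, and Lemma~\ref{reduction} isolates their argument. The passage through $K_{n,n}$ is that of~\cite{JKOP}. Our contribution is the observation that the two-tree argument, repeated over the colors, reduces the whole of Theorem~\ref{main} to the argument for paths.

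We write $\log$ for the binary logarithm and $\ln$ for the natural one. The number of vertices of a graph $F$ is $|F|$, and $F[X]$ is the subgraph induced on $X$. The length of a path is its number of edges, and all cycle lengths are at least $3$.

\section{Cycles, paths and a complete bipartite graph}

The aim of this section is a linear bound on $R(C_{n_1},\ldots,C_{n_t},K_{n,n})$. In a rooted tree, the \emph{depth} of a vertex is its distance from the root, the \emph{height} is the largest depth, and a \emph{level} is the set of all vertices of one depth.

The first lemma is a variant of the decomposition in~\cite[Section 2.4]{KLS}. The idea of stopping a search when its levels grow slowly was already used in~\cite{EFRS2}.

\begin{lemma}\label{levels}
Every graph $F$ with $|F|\le N$ has a set $X$ of at least $\frac3{13}|F|$ vertices such that each component of $F[X]$ lies in one level of some rooted tree $T\subseteq F$ of height at most $\log_3N$.
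\end{lemma}

\begin{proof}
We use induction on $|F|$, the case $|F|=0$ being trivial. Fix a vertex, let $L_j$ be the set of vertices at distance $j$ from it, and put $L_{-1}=\emptyset$. Let $h\ge0$ be the least integer with $|L_{h+1}|\le3|L_h|$. Then $3^h\le|L_h|\le N$, so $L_h$ is the last level of a breadth-first search tree of height $h\le\log_3N$.

The set $Z=L_{h-1}\cup L_h\cup L_{h+1}$ contains all neighbors of $L_h$, and
\[
|Z|\le\left(\tfrac13+1+3\right)|L_h|=\tfrac{13}3|L_h|.
\]
Let $X'$ be the set given by the induction hypothesis for $F-Z$. No edge joins $L_h$ to $X'$, so $X=L_h\cup X'$ is as required.
\end{proof}

Two applications of this lemma turn a forbidden cycle into a forbidden path.

\begin{lemma}\label{reduction}
Let $F$ be a graph with $|F|\le N$ and no $C_\ell$, where $\ell>3\log_3N$. Then there is a set $Y$ of at least $|F|/19$ vertices such that $F[Y]$ has no $P_\ell$.
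\end{lemma}

\begin{proof}
Apply Lemma~\ref{levels} to $F$ to get $X$, and then to $F[X]$ to get $Y$. Thus $|Y|\ge\frac9{169}|F|\ge|F|/19$.

Suppose that $P=z_0z_1\ldots z_{\ell-1}$ is a path in $F[Y]$. Being connected, $P$ lies in one level, say at depth $h\ge1$, of a tree $T'\subseteq F[X]$ with root $r$. Being connected, $T'$ in turn lies in one level of a rooted tree $T\subseteq F$. Both trees have height at most $\log_3N$.

Let $Q$ be the path in $T$ from $r$ to $z_0$, and let $q$ be its length. Since $q+h\le3\log_3N<\ell$, the integer $k=\ell-q-h$ satisfies $1\le k\le\ell-1$. Let $Q'$ be the path in $T'$ from $z_k$ to $r$. It has length $h$ and meets $P$ only in $z_k$. The inner vertices of $Q$ have smaller depth in $T$ than its ends, so they lie outside $V(T')$, which contains the vertices of both $P$ and $Q'$. Hence $Q$, $z_0\ldots z_k$ and $Q'$ form a cycle of length $q+k+h=\ell$, a contradiction.
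\end{proof}

For paths we use the standard depth-first search argument; see~\cite{BKS,DP1}, and~\cite{DP2} for its use with several colors.

\begin{lemma}\label{dfs}
Let $s$ be a positive integer, let $F$ be a graph with no $P_n$, and let $A,B\subseteq V(F)$ be disjoint sets of size $2s+n$. Then there are sets $A'\subseteq A$ and $B'\subseteq B$ of size $s$ with no edge of $F$ between them.
\end{lemma}

\begin{proof}
We maintain a partition of $A\cup B$ into sets $S$ and $U$ and the vertices of a path $P$, starting with $U=A\cup B$. Repeat the following step. If $P$ is empty, move any vertex of $U$ to $P$. Otherwise, let $v$ be the last vertex of $P$. If $v$ has a neighbor in $U$, move that neighbor to the end of $P$; if not, move $v$ to $S$.

At all times no edge joins $S$ to $U$, and $|P|<n$. The set $S$ grows one vertex at a time until it is $A\cup B$. Stop when it first contains $s$ vertices of $A$ or $s$ vertices of $B$, say of $A$. Then $|U\cap B|\ge(2s+n)-s-n=s$. Take $A'=S\cap A$, and let $B'$ consist of $s$ vertices of $U\cap B$.
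\end{proof}

We now go through the colors twice, once with each of the last two lemmas.

\begin{theorem}\label{ramsey}
Let $n=\max_i n_i$ and $N=4\times38^t\,n$. If $n_i>3\log_3N$ for every $1\le i\le t$, then
\[
R(C_{n_1},\ldots,C_{n_t},K_{n,n})\le N.
\]
\end{theorem}

\begin{proof}
Color the edges of $K_N$ with colors $1,\ldots,t+1$, and let $F_i$ be the spanning subgraph of color $i$. Suppose that $F_i$ has no $C_{n_i}$ for each $i\le t$.

Put $Y_0=V(K_N)$. For $i=1,\ldots,t$, apply Lemma~\ref{reduction} to $F_i[Y_{i-1}]$ with $\ell=n_i$ to get $Y_i\subseteq Y_{i-1}$. Then $|Y_t|\ge N/19^t=2^{t+2}n$, and none of $F_1[Y_t],\ldots,F_t[Y_t]$ contains $P_n$.

Put $s_i=(2^{t+1-i}-1)n$, so that $s_{i-1}=2s_i+n$ and $s_t=n$. Choose disjoint sets $A_0,B_0\subseteq Y_t$ of size $s_0$. For $i=1,\ldots,t$, apply Lemma~\ref{dfs} to $F_i[Y_t]$ to get $A_i\subseteq A_{i-1}$ and $B_i\subseteq B_{i-1}$ of size $s_i$ with no edge of color $i$ between them. The edges between $A_t$ and $B_t$ form a $K_{n,n}$ in color $t+1$.
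\end{proof}

\section{Random graphs and the upper bound}

It remains to find a sparse graph whose complement has no $K_{n,n}$. As in~\cite{JKOP}, we start from the random graph $\mathcal G(N,p)$, which has $N$ vertices and contains each possible edge independently with probability $p$. We repair its defects by adding edges, so only an expectation has to be computed.

\begin{lemma}\label{host}
For all integers $b\ge2$ and $n\ge1$, there is a graph with $bn$ vertices and at most $(\ln b+1)b^2n$ edges in which any two disjoint sets of $n$ vertices are joined by an edge.
\end{lemma}

\begin{proof}
Put $N=bn$ and $p=2(\ln b+1)/n$, so that the claimed bound is $pN^2/2$. If $p\ge1$, take $K_N$. Otherwise, the expected number of pairs of disjoint $n$-sets not joined by an edge in $\mathcal G(N,p)$ is at most
\[
\binom Nn^2(1-p)^{n^2}\le(eb)^{2n}e^{-pn^2}=1.
\]
For each such pair, add one edge between the two sets. The resulting graph has the required property. Its expected number of edges is at most $p\binom N2+1\le pN^2/2$, as $pN\ge2$. Hence some outcome has at most $pN^2/2$ edges.
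\end{proof}

\begin{theorem}\label{strong}
Let $n=\max_i n_i$ and $b=4\times38^t$. If $n_i>3\log_3(bn)$ for every $1\le i\le t$, then
\[
\hat R(C_{n_1},\ldots,C_{n_t})\le(\ln b+1)\,b^2\,n.
\]
\end{theorem}

\begin{proof}
Let $H$ be the graph from Lemma~\ref{host}. Extend any coloring of its edges with colors $1,\ldots,t$ to $K_{bn}$ by giving the non-edges of $H$ color $t+1$. There is no $K_{n,n}$ in color $t+1$, so Theorem~\ref{ramsey} gives a $C_{n_i}$ in color $i$ for some $i\le t$. Thus $H\longrightarrow(C_{n_1},\ldots,C_{n_t})$.
\end{proof}

To deduce Theorem~\ref{main}, we only have to compare the constants.

\begin{proof}[Proof of Theorem~\ref{main}]
If $t=1$, the graph $C_n$ itself suffices. Let $t\ge2$. We have $82\times35^{2^j-2}\ge81^j$ for every integer $j\ge0$. Indeed, this holds for $j=0,1$, and each further step multiplies the left side by at least $35^2$. Therefore
\[
b=4\times38^t\le76^t\le81^t\le c.
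\]
Since $2^3<3^2$, we also have $3\log_3(bn)<2\log(bn)\le2\log(cn)\le n_i$ for every $i$. So Theorem~\ref{strong} applies, and its bound is at most $(\ln c+1)c^2n$.
\end{proof}

The bound in Theorem~\ref{strong} is $e^{O(t)}n$. It therefore also recovers the bound of~\cite{BDS} on the size-Ramsey number of odd cycles, where exponential growth in $t$ is necessary~\cite{JM}. For even cycles the dependence on $t$ in~\cite{WW} is much better, and we have not tried to optimize our constants. For two colors we have $b=5776$, and for every $n\ge34$, even or odd,
\[
\hat R(C_n,C_n)\le323\times10^6\,n.
\]
This implies the bounds $843\times10^6\,n$ for large even $n$ and $113482\times10^6\,n$ for large odd $n$ stated in the 2017 version of~\cite{JKOP}.

\end{document}
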